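\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\bits}{\{0,1\}}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Maj}{\operatorname{Maj}}
\newcommand{\AC}{\mathsf{AC}^0}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.25em,
  itemsep=0.2em,topsep=0.35em}
\allowdisplaybreaks

\title{Decision-Tree Approximation Does Not Imply\\[2.4pt]
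Monotone $\AC$ Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  \normalsize
  We solve a problem of Blais, H{\aa}stad, Servedio, and Tan
  (\emph{ICALP} 2014) by showing that negations can give superpolynomial
  savings in DNF approximation of monotone functions under the uniform
  distribution.  The separation holds against all of monotone $\AC$.  There is
  a monotone function of $n$ variables that is $o(1)$-close to a decision tree
  of depth $\log n$, while every monotone circuit of constant depth and
  quasipolynomial size agrees with it on at most a $1/2+o(1)$ fraction of the
  inputs.  Earlier separations for DNFs were quadratic in size and a constant
  factor in width.  For inverse-polynomial error we separate polynomial DNF
  size from monotone DNF size $2^{\Omega(n/\log n)}$.  A restriction on depth
  is necessary: a decision tree approximating a monotone function can always be
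  replaced by a monotone formula of linear size and no larger error.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Circuit complexity has long asked how much negation helps in computing monotone
functions.  It helps greatly in circuits of unrestricted depth
\cite{Razborov1985,Tardos1988}, and it already helps in constant depth
\cite{Okolnishnikova1982,AjtaiGurevich1987}.  Depth two is the exception.  By a
theorem of Quine, a smallest DNF for a monotone function needs no negated
variables \cite{Quine1953}.  We study what remains of this theorem when a small
fraction of errors is allowed.

A function $f:\bits^n\to\bits$ is \emph{monotone} if changing an input bit from
zero to one never lowers its value.  Probabilities, expectations, norms, and
densities refer to the uniform distribution unless another is named, and
logarithms are to base two.  Functions $f$ and $g$ are
\emph{$\varepsilon$-close} if $\Pr[f\ne g]\le\varepsilon$, and $f$ is
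\emph{balanced} if $\E f=1/2$.  We write $f^\pm=2f-1$.  The \emph{dual} of $f$
is $f^\dagger(x)=1-f(\bar x)$, where $\bar x$ is the bitwise complement of $x$.

A \emph{circuit} has AND and OR gates of unbounded fan-in, and its inputs are
constants, variables, and negated variables.  Its size is its number of gates.
It is \emph{monotone} if no negated variable occurs.  A DNF is an OR of terms,
each an AND of literals, and its \emph{width} is the largest number of literals
in a term.  A decision tree of depth $w$ can be written as a DNF of width at
most $w$ with at most $2^w$ terms.

Blais, H{\aa}stad, Servedio, and Tan found that Quine's theorem does not survive
approximation \cite{BHST2014}.  In their examples, forbidding negations raises
the size of an approximating DNF from $O(n)$ to $\Omega(n^2)$, or roughly
doubles its width, when the permitted error is held fixed.  They asked how far
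these separations can be strengthened.

\begin{problem}[Blais, H{\aa}stad, Servedio, and Tan]
\label{prob:bhst}
Suppose that a monotone function is $\varepsilon$-close to a DNF of size $s$ and
width $w$.  Can every monotone DNF approximating it require size superpolynomial
in $s$, or width larger than $w$ by an unbounded factor?  Can this happen when
the monotone DNF is allowed error much larger than $\varepsilon$?
\end{problem}

The answer is yes in each case.  Moreover, the nonmonotone approximator may be a
decision tree, and the monotone one may have any constant depth and error close
to $1/2$.

\begin{theorem}[Separation from monotone $\AC$]
\label{thm:main}
There is an absolute constant $c>0$ with the following property.  Let $n$ be
sufficiently large, let $d$ be an integer with $2\le d\le(\log\log n)^{1/4}$,
and put
\[
  \Gamma=\frac{\log\log n}{\log\log\log n},
  \qquad
  T=(\log n)^{c\Gamma/d^3}.
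\]
There is a monotone function $F:\bits^n\to\bits$ such that
\begin{enumerate}
\item $F$ is $(1/T)$-close to a decision tree of depth at most $\log n$; and
\item every monotone circuit $C$ of depth at most $d$ and size at most $2^T$
satisfies
\[
       \Pr[C=F]\le\frac12+(\log n)^{-c/d}.
\]
\end{enumerate}
\end{theorem}

The case $d=2$ solves Problem~\ref{prob:bhst}.  A DNF with at most $n$ terms and
width $w=\log n$ has error $o(1)$, whereas a monotone DNF with error at most
$0.49$ needs size $\exp((\log n)^{\Omega(\Gamma)})$.  Since there are at most
$(n+1)^W$ monotone terms of width at most $W$, it also needs width
$w^{\Omega(\log w/\log\log w)}$.  For $d=\lfloor(\log\log n)^{1/4}\rfloor$ we
still have $\Gamma/d^3\to\infty$ and $(\log n)^{-c/d}\to0$.  Hence one sequence
of functions defeats all monotone circuits of constant depth and quasipolynomial
size.

Two shorter results complement the theorem.  The first shows that the depth of
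the monotone circuit has to be restricted.

\begin{proposition}[Monotone formulas suffice]
\label{prop:formulas}
If a monotone function is $\varepsilon$-close to a decision tree with $s$ leaves
and depth $w$, then it is $\varepsilon$-close to a monotone formula of fan-in
two with at most $2(s-1)$ gates and depth at most $2w$.
\end{proposition}

The second shows that, when the error is inverse-polynomial, the gap for DNFs is
almost as large as the trivial bound of $2^n$ terms permits.

\begin{proposition}[Small error]
\label{prop:small-error}
For infinitely many $n$ there are $\varepsilon=n^{-\Theta(1)}$ and a monotone
$f:\bits^n\to\bits$ such that $f$ is $\varepsilon$-close to a decision tree of
depth $O(\log n)$, while every monotone DNF that is $n^3\varepsilon$-close to
$f$ has $2^{\Omega(n/\log n)}$ terms.
\end{proposition}

\paragraph{The gap after Quine.}
In an exact DNF for a monotone function, one can simply delete the negated
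literals.  In an approximating DNF, this deletion does not increase the
conditional error of any one term.  The enlarged terms may, however, overlap
heavily on the ones of the function and hardly at all on its zeros, so that
their errors accumulate.  To prove a separation we must show that no other
choice of terms or gates avoids this accumulation.  A lower bound valid for
circuits with negations cannot do so, because the decision tree is a small
circuit.  By Proposition~\ref{prop:formulas}, neither can a lower bound valid
for monotone circuits of arbitrary depth.  The proof has to use monotonicity and
bounded depth together.

\paragraph{Proof architecture.}
We begin with a single variable $F_1$ and gain one level of circuit depth in
each round of the construction
\[
  F_t
  \xrightarrow[\text{Section~\ref{sec:addressing}}]{\text{addressing}}
  f
  \xrightarrow[\text{Section~\ref{sec:completion}}]{\text{amplification and duality}}
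  F_{t+1}.
\]
The input of $f$ is an address together with a large table of cells, each
holding an input to $F_t$.  The address selects $J$ cells, and the decision tree
compares the sum of their values with a threshold.  Raising the address replaces
a small fraction of the selected cells and also lowers the threshold.  On a
random table, the lower threshold almost always compensates for the replaced
cells.  The tree is therefore very close to a monotone function.

For the lower bound we make $r$ raising moves at once.  About $\sqrt J$
positions are affected by all $r$ moves, and we bias the new cells in these
positions toward rejection.  With constant probability this turns a one of $f$
into a zero.  Seen from the old address, the biased cells form one of at least
$J^r$ disjoint and equally likely sets.  By a sensitivity bound, a gate
certifying acceptance at the old address is almost unaffected by resampling this
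set, and by induction the bias does not help it to reject.  A monotone circuit
then accepts at the new address too.  Seen from the new address, the biased
cells form an almost random subset of the selected cells, so the new input is
still a typical one.  The circuit must therefore err with probability at least
$J^{-O(1)}$.

Composition with recursive majority raises this error to nearly $1/2$ and
restores the induction hypothesis.  One round multiplies the depth of the tree
by a fixed power of $J$, independent of $r$.  The separation comes from the gap
between this fixed power and $J^r$.

\paragraph{Relation to prior work.}
The closest earlier results are the separations in \cite{BHST2014}.  The
Okol'nishnikova--Ajtai--Gurevich theorem has been strengthened by Chen,
Oliveira, and Servedio \cite{COS2017}, by Cavalar and Oliveira \cite{CO2023},
and by Cavalar, G\"o\"os, Riazanov, Sofronova, and Sokolov \cite{CGRSS2025}.
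Those lower bounds concern exact computation or specially designed
distributions.  Rossman proved correlation bounds for monotone formulas under
product distributions \cite{Rossman2015}.  Kalai's question, restated in
\cite{BHST2014}, asks for a monotone function \emph{computed} in $\AC$ that
monotone $\AC$ cannot approximate.  Theorem~\ref{thm:main} treats the version in
which both circuits approximate, with a nonmonotone circuit of depth two.  We do
not claim an exact $\AC$ upper bound.

Several ingredients are borrowed.  We use Boppana's bound on the average
sensitivity of circuits \cite{Boppana1997}.  The stability of the first
satisfied rule of a decision list also appears in the work of Lovett, Wu, and
Zhang \cite{LWZ2021}.  Addressing by a slice of the cube goes back to Wegener
\cite{Wegener1985}, and induction on depth with coupled accepting and rejecting
inputs is used in \cite{COS2017}.  The amplification step is O'Donnell's
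argument \cite{ODonnell2004}, applied to a hard-core measure in the sense of
Impagliazzo \cite{Impagliazzo1995}.  Proposition~\ref{prop:formulas} rests on
the one-coordinate shift lemma of Liu and Meng \cite{LiuMeng2026}.  The new
ingredients are the addressing construction and its coupling.

\section{Boppana's sensitivity bound}
\label{sec:boppana}

Fix an integer $m\ge1$.  Let $\cA_1$ consist of the constants and the
conjunctions of variables, and let $\cO_1$ consist of the constants and the
disjunctions of variables.  Let $\cA_{t+1}$ be the class of conjunctions of at
most $2^m$ members of $\cO_t$, and let $\cO_{t+1}$ be the class of disjunctions
of at most $2^m$ members of $\cA_t$.  Each class is closed under fixing
variables, and duality exchanges $\cA_t$ with $\cO_t$.

Consider a monotone circuit with at most $2^m$ gates and variables in total.
After adjacent gates of the same type are merged, induction on $t$ shows that
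its AND gates of depth at most $t$ lie in $\cA_t$ and its OR gates of depth at
most $t$ lie in $\cO_t$.  If the circuit has depth at most $d$, it therefore
computes a member of $\cA_{d+1}$.

We need the following form of Boppana's theorem \cite{Boppana1997}.  There is an
absolute constant $c_0\ge1$ such that every circuit $g$ of depth at most $k$ and
size at most $s$, where $s\ge2$, satisfies
\begin{equation}
\label{eq:boppana}
       \sum_i\Pr\bigl[g(y)\ne g(y^{\oplus i})\bigr]\le(c_0\log s)^k.
\end{equation}
Here $y^{\oplus i}$ is $y$ with bit $i$ flipped.  Put $L_t=(4c_0tm)^{t+3}$.

\begin{lemma}[Stability of the first accepting gate]
\label{lem:first-gate}
Let $C_1,\ldots,C_s\in\cA_t$ with $s\le2^m$.  Let $\iota(y)$ be the least $i$
with $C_i(y)=1$, or zero if there is none.  Let $Q_1,\ldots,Q_W$ be disjoint
sets of variables, and obtain $y^{(k)}$ from a uniform $y$ by resampling the
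variables of $Q_k$ uniformly.  Then
\[
       \sum_{k=1}^W\Pr\bigl[\iota(y)\ne\iota(y^{(k)})\bigr]\le L_t.
\]
\end{lemma}

\begin{proof}
Each $C_i$ and each $\neg C_i$ has a circuit of depth $t$ and size at most
$2^{mt}$.  A binary digit $g$ of $\iota$ is a disjunction of some of the
functions $C_i\wedge\bigwedge_{i'<i}\neg C_{i'}$.  It thus has a circuit of
depth $t+2$ and size at most $2^{m(t+3)}$.

Take independent uniform inputs $y^0,y^1$.  For $\sigma\in\bits^W$, let
$y^\sigma$ agree with $y^{\sigma_k}$ on each $Q_k$ and with $y^0$ elsewhere.
For fixed $y^0,y^1$, every bit of $y^\sigma$ is a constant or a literal in
$\sigma$, so \eqref{eq:boppana} applies to $\sigma\mapsto g(y^\sigma)$.  For
uniform $\sigma$, the pair $(y^\sigma,y^{\sigma^{\oplus k}})$ has the law of
$(y,y^{(k)})$.  Averaging gives
\[
  \sum_k\Pr\bigl[g(y)\ne g(y^{(k)})\bigr]
  \le\bigl(c_0m(t+3)\bigr)^{t+2}\le(4c_0tm)^{t+2}.
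\]
Now sum over the $m+1$ digits.
\end{proof}

\section{Addressing and a hard coupling}
\label{sec:addressing}

Throughout this section and the next, $r$ is an integer larger than a suitable
absolute constant, and
\[
  q=r^5,\qquad J=q^{2r},\qquad \ell=4J^2,\qquad M=\ell^2,\qquad
  k_-=2J^2-J,\qquad k_+=2J^2+J.
\]
Write $[J]=\{1,\ldots,J\}$, and let $\pi_p$ be the law of a subset of $[J]$ that
contains each element independently with probability $p$.

Our induction hypothesis is as follows.  For $\tau\ge0$, a balanced monotone
function $F:\bits^N\to\bits$ is \emph{$(t,\tau)$-resistant} if there is a
function $\Psi:\bits^N\to[-1,1]$ with $\E\Psi=0$ and $\|\Psi\|_2\le1/J$ such
that $\phi=(F^\pm-\Psi)/2$ satisfies
\begin{equation}
\label{eq:resistant}
       \E[\phi\,C]\le\tau\qquad\text{for every }C\in\cA_t.
\end{equation}
When $t=1$ we omit condition \eqref{eq:resistant}.  In particular, a single
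variable is $(1,0)$-resistant, with $\Psi=0$.  In all cases
\begin{equation}
\label{eq:phi}
  |\phi|\le1,\qquad \E\phi=0,\qquad
  \Bigl|\E[\phi F^\pm]-\frac12\Bigr|\le\frac1{2J}.
\end{equation}
Thus $1-\phi$ is a probability density that favors the zeros of $F$.  For the
rest of this section, fix a $(t,\tau)$-resistant function $F$ and its $\phi$.

\paragraph{Addresses.}
An \emph{address} is a sequence $x=(x^1,\ldots,x^M)$ of blocks in $\bits^\ell$.
A block is \emph{light} if its Hamming weight is less than $k_-$, \emph{marked}
if its weight is $k_-$, and \emph{raised} if its weight is $k_+$.  Other blocks
have no name.  The \emph{profile} of $x$ is the triple listing its numbers of
light, marked, and raised blocks.  The next lemma is a routine application of
concentration and counting, proved in Appendix~\ref{app:addresses}.

\begin{lemma}[Patterns and profiles]
\label{lem:addresses}
The following objects exist.
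\begin{enumerate}
\item A map $G$ from marked blocks to subsets of $[J]$ of size at most $2J/q$
with this property: if $b$ is any raised block and $a$ is uniform among the
marked blocks below $b$, then the law of $G(a)$ is within total variation
distance $1/J$ of $\pi_{1/q}$.
\item Integers $\lambda,z,z'$ with $z\ge2J^2$ such that the set $\cU$ of
addresses with profile $(\lambda,z,z')$ and the set $\cV$ of addresses with
profile $(\lambda,z-r,z'+r)$ each have measure at least $J^{-13}$.
\end{enumerate}
\end{lemma}

A \emph{mark} is a pair consisting of an index in $[M]$ and a marked block.  We
apply $G$ to a mark through its block.  The set of marks of an address is
\[
       Z(x)=\{(i,x^i):x^i\text{ is marked}\}.
\]
For a set $V$ of marks with distinct indices and for $j\in[J]$, put
$V_j=\{a\in V:j\in G(a)\}$.

\paragraph{The addressed function.}
A \emph{cell} is a pair $(j,A)$, where $j\in[J]$ and $A$ is a set of marks with
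distinct indices.  There are at most $J2^{M\ell}$ cells.  A \emph{table} $y$
assigns a string $y_{(j,A)}\in\bits^N$ to each cell.  The set $V$ selects the
$J$ cells $(j,V_j)$, and its score is
\[
       S_V(y)=\sum_{j=1}^JF^\pm\bigl(y_{(j,V_j)}\bigr).
\]
Let $\alpha=\sqrt J/(4r)$ and define
\[
  B_V(y)=
  \begin{cases}
  1,&|V|<z-r,\\
  \one\bigl[S_V(y)\ge\alpha(|V|-z+r)\bigr],&z-r\le|V|\le z,\\
  0,&|V|>z.
  \end{cases}
\]
We define two functions $f$ and $h$ of an address and a table.  Both equal one
if $x$ has fewer than $\lambda$ light blocks, and both equal zero if it has
more.  If $x$ has exactly $\lambda$ light blocks, set
\[
       f(x,y)=\bigwedge_{V\subseteq Z(x)}B_V(y),
       \qquad
       h(x,y)=B_{Z(x)}(y).
\]

\begin{lemma}[A shallow approximator]
\label{lem:tree}
The function $f$ is monotone, and $\Pr_y[f(x,y)\ne h(x,y)]\le J^{-2r}$ for every
address $x$.  If $F$ is $\varepsilon$-close to a decision tree of depth $w$,
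then $f$ is $(J^{-2r}+J\varepsilon)$-close to a decision tree of depth
$M\ell+Jw$.
\end{lemma}

\begin{proof}
Every $B_V$ is monotone, so $f$ is monotone in $y$.  If $x\le x'$, then $x'$ has
no more light blocks than $x$, and we need only consider the case in which both
have $\lambda$.  Their light blocks then occupy the same positions.  A marked
block of $x'$ lies above a block of $x$ that is not light, so the two blocks are
equal.  Hence $Z(x')\subseteq Z(x)$ and $f(x,y)\le f(x',y)$.

Fix $x$ and write $Z=Z(x)$.  If $f(x,y)\ne h(x,y)$, then $B_Z(y)=1$ and
$B_V(y)=0$ for some $V\subsetneq Z$.  This forces $z-r\le|V|<|Z|\le z$ and
\[
       S_Z(y)-S_V(y)>\alpha s,\qquad\text{where }s=|Z\setminus V|.
\]
We have $Z_j\ne V_j$ only when $j\in G(a)$ for some $a\in Z\setminus V$, which
holds for at most $2sJ/q$ indices $j$.  Distinct cells are independent and $F$
is balanced, so $S_Z-S_V$ is a sum of at most $4sJ/q$ independent uniform signs.
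By Hoeffding's inequality it exceeds $\alpha s$ with probability at most
\[
       \exp\!\left(-\frac{\alpha^2s^2}{8sJ/q}\right)=e^{-sr^3/128}.
\]
There are at most $M^s$ choices of $V$ for each $s$.  Since $M=16J^4$ and
$\log J=10r\log r$,
\[
  \Pr_y[f\ne h]\le\sum_{s\ge1}\bigl(Me^{-r^3/128}\bigr)^s\le J^{-2r}.
\]
To approximate $h$, read the address and run the tree for $F$ on the $J$
selected cells.
\end{proof}

\paragraph{The coupling.}
For $u\in\cU$ and $v\in\cV$, write $u\prec v$ if $v$ is obtained from $u$ by
replacing $r$ marked blocks by raised blocks above them.  Each $u$ has
$\binom zr\binom{\ell-k_-}{2J}^r$ partners, and each $v$ has
$\binom{z'+r}r\binom{k_+}{2J}^r$ partners.  Choose a pair $u\prec v$ uniformly.
Then $u$ is uniform on $\cU$ and $v$ is uniform on $\cV$.  Put
\[
       V=Z(v),\qquad R=Z(u)\setminus V,\qquad P=\bigcap_{a\in R}G(a).
\]
Let $y$ be an independent uniform table.  Obtain $y'$ from $y$ by replacing the
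contents of the cells $(j,V_j)$ with $j\in P$ by fresh independent samples from
the density $1-\phi$.  Our coupled inputs are
\[
       X=(u,y),\qquad X'=(v,y').
\]
We first show that $f$ often decreases from $X$ to $X'$, although neither input
is far from uniform.

\begin{lemma}[Marginals of the coupling]
\label{lem:marginals}
The law of $X$ has density at most $J^{13}$.  There is a set $E$ with
$\Pr[X'\in E]\le0.02$ outside which the law of $X'$ has density at most
$10^4J^{13}$.  Moreover,
\[
       \Pr[f(X)=1,\ f(X')=0]\ge0.09.
\]
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:addresses}(ii).

Condition on $v$ and on the positions of the $r$ changed blocks.  The
corresponding blocks of $u$ are independent, and each is uniform among the
marked blocks below its block of $v$.  By Lemma~\ref{lem:addresses}(i), the law
of $P$ given $v$ is within total variation distance $r/J$ of $\pi_\beta$, where
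\[
       \beta=q^{-r}=J^{-1/2}.
\]
Given $v$ and $P$, the table $y'$ has density
$\prod_{j\in P}(1-\phi(y'_{(j,V_j)}))$.  Let $\mu_\cV$ be the uniform law on
inputs with address in $\cV$.  Averaging over $P$ shows that the law of $X'$ is
within distance $r/J$ of the law $\nu$ defined by
\[
  \frac{d\nu}{d\mu_\cV}(v,y')
  =\prod_{j=1}^J\Bigl(1-\beta\phi\bigl(y'_{(j,V_j)}\bigr)\Bigr).
\]
By \eqref{eq:phi}, this density has second moment at most $(1+\beta^2)^J\le e$
under $\mu_\cV$.

Let $E$ be the set on which the law of $X'$ has density greater than $10^4$ with
respect to $\mu_\cV$.  Then $\mu_\cV(E)\le10^{-4}$, and the Cauchy--Schwarz
inequality gives
\[
       \Pr[X'\in E]\le\nu(E)+\frac rJ\le\sqrt{10^{-4}e}+\frac rJ\le0.02.
\]
Since $\mu_\cV$ has density at most $J^{13}$, the second assertion follows.

For the last assertion, let $\gamma$ be a standard Gaussian.  On $\cU$, the
function $h$ compares a sum of $J$ independent uniform signs with
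$\alpha r=\sqrt J/4$.  Lemma~\ref{lem:tree} and the Berry--Esseen theorem give,
as $r\to\infty$,
\[
       \Pr[f(X)=1]=\Pr[\gamma\ge1/4]+o(1)\ge0.4.
\]
On $\cV$ we have $f=\one[S_V\ge0]$, because every proper subset of $V$ has fewer
than $z-r$ elements.  Under $\nu$, the score $S_V$ is a sum of $J$ independent
signs, each with mean $-\beta\,\E[\phi F^\pm]$.  By \eqref{eq:phi}, its mean is
$-(1/2+o(1))\sqrt J$.  Hence
\[
       \Pr[f(X')=1]=\Pr[\gamma\ge1/2]+o(1)\le0.31.
\]
The error terms are uniform in $F$ and $\phi$.  Subtracting the two estimates
completes the proof.
\end{proof}

A monotone circuit with one more level, on the other hand, almost never
decreases along the coupling.

\begin{lemma}[Acceptance survives]
\label{lem:survival}
Every $C\in\cO_{t+1}$ satisfies
\[
       \Pr[C(X)=1,\ C(X')=0]\le\eta,
       \qquad\text{where }\eta=2L_tJ^{-r}+J\tau.
\]
\end{lemma}

\begin{proof}
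Condition on $u$ and put $Z=Z(u)$.  Then $R$ is a uniform $r$-subset of $Z$.
Let $Q_R$ be the set of variables in the replaced cells, namely the cells
$(j,(Z\setminus R)_j)$ with $j\in\bigcap_{a\in R}G(a)$.  Any such cell $(j,A)$
determines $R$ through $R=Z_j\setminus A$.  The sets $Q_R$ are therefore
pairwise disjoint, and they are indexed by $\binom zr\ge(z/r)^r\ge J^r$ choices
of $R$.

Write $C(u,\cdot)=\bigvee_iC_i$ with at most $2^m$ functions $C_i\in\cA_t$, and
define $\iota$ as in Lemma~\ref{lem:first-gate}.  Obtain $y''$ from $y$ by
resampling $Q_R$ uniformly.  That lemma gives
\begin{equation}
\label{eq:index-change}
       \Pr[\iota(y)\ne\iota(y'')]\le L_tJ^{-r}.
\end{equation}

Now condition also on $v$ and $y$, and suppose that $i=\iota(y)\ne0$.  We claim
that
\begin{equation}
\label{eq:replacement}
       \Pr[C_i(y')=0]\le2\,\Pr[C_i(y'')=0]+J\tau.
\end{equation}
If $t=1$, then $C_i$ restricts to a conjunction of variables in $Q_R$.  Either
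this conjunction is empty and the left side is zero, or it rejects a uniform
input with probability at least $1/2$.  If $t\ge2$, pass from the law of $y''$
to that of $y'$ one cell at a time.  With all other cells fixed, $C_i$ becomes a
function $g\in\cA_t$ of a single cell, and
\[
       \E[(1-\phi)(1-g)]=\E[1-g]+\E[\phi g]\le\E[1-g]+\tau.
\]
At most $J$ cells are replaced, so \eqref{eq:replacement} follows.

Suppose that $C(X)=1$ and $C(X')=0$.  Then $\iota(y)\ne0$.  Since $u\le v$ and
$C$ is monotone, we also have $C(u,y')=0$, and thus $C_{\iota(y)}(y')=0$.
Average \eqref{eq:replacement}, note that $C_{\iota(y)}(y'')=0$ implies
$\iota(y'')\ne\iota(y)$, and apply \eqref{eq:index-change}.
\end{proof}

Together, the last two lemmas produce a weight function on which $f$ is hard.

\begin{theorem}[A hard-core measure]
\label{thm:hard-core}
There is a function $H$ from the inputs of $f$ to $[0,1]$ such that
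\[
  \E H\ge2J^{-14},\qquad
  \E[Hf^\pm]=0,\qquad
  \E[Hf^\pm C]\le\eta\quad\text{for every }C\in\cO_{t+1}.
\]
\end{theorem}

\begin{proof}
Let $\cE$ be the event that $f(X)=1$, $f(X')=0$, and $X'\notin E$.  By
Lemma~\ref{lem:marginals}, $\Pr[\cE]\ge0.07$.  Let $p_1$ and $p_0$ be the
densities of the measures $\Pr[X\in\cdot\,,\cE]$ and $\Pr[X'\in\cdot\,,\cE]$.
They are supported on $f^{-1}(1)$ and $f^{-1}(0)$, respectively, and each has
mean $\Pr[\cE]$.  Both are bounded by $1/\kappa$, where $\kappa=10^{-4}J^{-13}$.
Set $H=\kappa(p_1+p_0)$.  Then $0\le H\le1$ and $\E H\ge0.14\kappa\ge2J^{-14}$.
The function $Hf^\pm=\kappa(p_1-p_0)$ has mean zero, and
Lemma~\ref{lem:survival} gives
\[
  \E[Hf^\pm C]=\kappa\,\E\bigl[\one_{\cE}\,(C(X)-C(X'))\bigr]\le\eta.
  \qedhere
\]
\end{proof}

\section{Amplification and completion of the proof}
\label{sec:completion}

We now apply O'Donnell's amplification argument \cite{ODonnell2004}.  Only an
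upper bound on $\E[Hf^\pm C]$ is available.  It suffices because the combining
function is monotone.

\begin{lemma}[One more level]
\label{lem:step}
Let $F:\bits^N\to\bits$ be $(t,\tau)$-resistant and $\varepsilon$-close to a
decision tree of depth $w\ge1$.  There is a function $F'$ of at most $2^{J^7}N$
variables such that
\begin{enumerate}
\item $F'$ is $\bigl(t+1,\,J^{66}(L_tJ^{-r}+\tau)\bigr)$-resistant; and
\item $F'$ is $J^{66}(J^{-2r}+\varepsilon)$-close to a decision tree of depth at
most $J^{71}w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $f$, $H$, and $\eta$ from Section~\ref{sec:addressing}.  We first balance
$f$.  For two inputs $\xi,\xi'$ of $f$ and a bit $b$, put
\[
  g(\xi,\xi',b)=\Maj\bigl(f(\xi),f^\dagger(\xi'),b\bigr),
  \qquad
  H_g(\xi,\xi',b)=H(\xi)\,\one[f^\dagger(\xi')\ne b].
\]
The function $g$ is monotone, and $\E g=(\E f+\E f^\dagger)/2=1/2$.  The event
$f^\dagger(\xi')\ne b$ has probability $1/2$, and on it $g=f(\xi)$.  Fixing
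$\xi'$ and $b$ in Theorem~\ref{thm:hard-core} therefore gives
\begin{equation}
\label{eq:balanced-core}
  \E H_g\ge J^{-14},\qquad
  \E[H_gg^\pm]=0,\qquad
  \E[H_gg^\pm C]\le\eta\quad(C\in\cO_{t+1}).
\end{equation}
Thus $\psi=(1-H_g)g^\pm$ satisfies $|\psi|\le1$, $\E\psi=0$, and
$\E\psi^2\le1-J^{-14}$.

Choose $K=3^k$ with $J^{64}\le K<3J^{64}$.  Let $\Lambda:[-1,1]^K\to[-1,1]$ be
the multilinear extension of the recursive majority of $K$ signs.  It is
obtained by composing the polynomial $(s_1+s_2+s_3-s_1s_2s_3)/2$ along a ternary
tree of height $k$.  For inputs $\zeta_1,\ldots,\zeta_K$ of $g$, define a
Boolean function $F_*$ and a real function $\Psi_*$ by
\[
  F_*^\pm=\Lambda\bigl(g^\pm(\zeta_1),\ldots,g^\pm(\zeta_K)\bigr),
  \qquad
  \Psi_*=\Lambda\bigl(\psi(\zeta_1),\ldots,\psi(\zeta_K)\bigr).
\]
Then $F_*$ is monotone, $|\Psi_*|\le1$, and $\E F_*^\pm=\E\Psi_*=\Lambda(0)=0$.

If three independent variables have mean zero and second moment $\rho<1$, the
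majority polynomial gives mean zero and second moment $\rho'=(3\rho+\rho^3)/4$.
We have
\[
  \frac{\rho'}{1-\rho'}
  =\frac{3+\rho^2}{4+\rho+\rho^2}\cdot\frac{\rho}{1-\rho}
  \le\frac34\cdot\frac{\rho}{1-\rho}.
\]
Iterating, and using $3/4\le3^{-1/4}$, we obtain
$\E\Psi_*^2\le K^{-1/4}J^{14}\le J^{-2}$.

Replacing the arguments of $\Lambda$ one at a time yields
\[
       F_*^\pm-\Psi_*=\sum_{i=1}^KD_i\cdot(H_gg^\pm)(\zeta_i),
\]
where $D_i$ is the $i$th partial derivative of $\Lambda$, evaluated at
$g^\pm(\zeta_j)$ for $j<i$ and at $\psi(\zeta_j)$ for $j>i$.  The factor $D_i$
does not depend on $\zeta_i$.  It lies in $[0,1]$ because recursive majority is
monotone.  For $C\in\cO_{t+1}$, fix all inputs other than $\zeta_i$ in the $i$th
summand and apply \eqref{eq:balanced-core}.  With
$\phi_*=(F_*^\pm-\Psi_*)/2$, this gives
\[
       \E[\phi_*C]\le K\eta/2\le J^{66}(L_tJ^{-r}+\tau).
\]

Finally, put $F'=F_*^\dagger$ and $\Psi'(x)=-\Psi_*(\bar x)$.  The associated
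function is $\phi'(x)=-\phi_*(\bar x)$.  Since $\E\phi_*=0$, every
$C\in\cA_{t+1}$ satisfies $\E[\phi'C]=\E[\phi_*C^\dagger]$, and
$C^\dagger\in\cO_{t+1}$.  This proves (i).

Duality preserves the depth and error of a decision tree.  Evaluating $F'$ takes
$2K$ evaluations of $f$ or $f^\dagger$ and $K$ further bits.  By
Lemma~\ref{lem:tree} and $M\ell=64J^6$, it has an approximating tree whose depth
and error are at most
\[
  K\bigl(2(M\ell+Jw)+1\bigr)\le J^{71}w
  \qquad\text{and}\qquad
  2K(J^{-2r}+J\varepsilon)\le J^{66}(J^{-2r}+\varepsilon).
\]
The number of variables is at most
$K\bigl(2(M\ell+J2^{M\ell}N)+1\bigr)\le2^{J^7}N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $w=\log n$, so that $\Gamma=\log w/\log\log w$ and $d\le(\log w)^{1/4}$.
Let $r$ be the largest integer for which $J=r^{10r}$ satisfies $J^{71d}\le w$.
As $n\to\infty$, we have $r\to\infty$ uniformly in $d$.  Maximality and
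$(r+1)^{10(r+1)}\le J^2$ give the first inequality below, and $r\le\log w$ then
gives the second:
\begin{equation}
\label{eq:parameters}
       J\ge w^{1/(142d)},\qquad r\ge\frac{\Gamma}{1420d}.
\end{equation}
In particular, $r\ge140d$ for large $n$.  Set $m=\lfloor J^{r/(16d)}\rfloor$.
Since $4c_0d\le J\le J^{r/(16d)}$, every $t\le d$ satisfies
\[
       L_t\le(4c_0dm)^{4d}\le J^{r/2}.
\]

Start from a single variable $F_1$ and apply Lemma~\ref{lem:step} $d$ times.
The resistance and error parameters start at $\tau_1=\varepsilon_1=0$ and obey
\[
  \tau_{t+1}\le J^{66}(J^{-r/2}+\tau_t),
  \qquad
  \varepsilon_{t+1}\le J^{66}(J^{-2r}+\varepsilon_t).
\]
By induction,
\[
  \tau_{d+1}\le J^{67d-r/2}\le\frac1J,
  \qquad
  \varepsilon_{d+1}\le J^{67d-2r}\le J^{-r}\le\frac1m.
\]
The function $F=F_{d+1}$ has at most $2^{dJ^7}\le n$ variables, and its
approximating tree has depth at most $J^{71d}\le w$.  Add unused variables to
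reach exactly $n$.  This preserves resistance, since $\cA_{d+1}$ is closed under
fixing variables.

Take $c=10^{-7}$.  By \eqref{eq:parameters},
$J^{r/(16d)}\ge w^{3c\Gamma/d^3}=T^3$.  Since $\Gamma/d^3\to\infty$, we have
$T\ge w$ and $m\ge T+1$ for large $n$.  This proves (i).  A circuit $C$ as in
(ii) has at most $2^T+n\le2^m$ gates and variables, so it lies in $\cA_{d+1}$.
As $F$ is balanced and $F^\pm=2\phi+\Psi$,
\[
  \Pr[C=F]-\frac12=\E[F^\pm C]
  \le2\tau_{d+1}+\|\Psi\|_2\le\frac3J\le w^{-c/d}.
  \qedhere
\]
\end{proof}

\section{Logarithmic depth and small error}
\label{sec:complements}

For Proposition~\ref{prop:formulas} we use the uniform case of
\cite[Lemma~3.1]{LiuMeng2026}, which reads as follows.  Let $f$ be monotone, and
let $g$ be any Boolean function, with restrictions $g_0,g_1$ to $x_i=0,1$.  The
two shifts
\begin{equation}
\label{eq:shifts}
       g^\uparrow=g_0\vee(x_i\wedge g_1),
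       \qquad
       g^\downarrow=g_1\wedge(x_i\vee g_0)
\end{equation}
satisfy $\Pr[f\ne g^\uparrow]+\Pr[f\ne g^\downarrow]\le2\,\Pr[f\ne g]$.

\begin{proof}[Proof of Proposition~\ref{prop:formulas}]
We may assume that no path of the tree repeats a query, and we argue by
induction on the depth.  A leaf is a constant formula.  Otherwise, let the root
query $x_i$.  The restrictions $f_0,f_1$ of the target $f$ are monotone.  By
induction they have monotone formulas $g_0,g_1$, not involving $x_i$, whose
errors are no larger than those of the two subtrees.  The function $g$ with
restrictions $g_0,g_1$ is then $\varepsilon$-close to $f$, and so is at least
one of the formulas in \eqref{eq:shifts}.  Each of them uses $g_0$ and $g_1$
once, adding two gates and at most two levels.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small-error}]
Let $k$ be a large multiple of $8$, and put $W=2^{k/8}$ and $\theta=2^{-64k}$.
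A uniform $k$-subset of $[64k]$ meets a fixed one in at least $k/4$ points with
probability at most $2^k64^{-k/4}<1/W$.  We can therefore choose $k$-subsets
$Q_1,\ldots,Q_W$ greedily so that any two meet in at most $k/4$ points.

Identify $x\in\bits^{64k}$ with its support, and let $y_1,\ldots,y_W\in\bits^k$.
Define $f(x,y)=0$ exactly when $x\subseteq Q_i$ and $y_i=0$ for some $i$.  This
is a monotone function of $n=64k+kW$ variables, so $k=\Theta(\log n)$ and
$W=\Theta(n/\log n)$.  Consider the tree that reads $x$, evaluates $f$ from
$y_i$ if $x$ lies in exactly one $Q_i$, and otherwise accepts.  Its depth is at
most $65k$.  It errs only if $x\subseteq Q_i\cap Q_{i'}$ and $y_i=0$ for some
$i\ne i'$.  Its error is thus at most
\[
       \varepsilon=W^2\cdot2^{k/4}\theta\cdot2^{-k}=\theta/W^4.
\]

Let $g$ be a monotone DNF of width at most $W/2$, and write $g_0(y)=g(0,y)$.  We
claim that $\Pr[f\ne g]\ge\theta/4$.  Since $\Pr_y[f(0,y)=1]\ge1-W2^{-k}\ge3/4$,
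the claim holds if $\E g_0\le1/2$.  Suppose that $\E g_0>1/2$.  A satisfied term
involves at most half of the strings $y_i$, and it remains satisfied when any
other $y_i$ is set to zero.  Consequently,
\[
       \sum_{i=1}^W\Pr_y[g_0(y)=1,\ y_i=0]\ge2^{-k}W/4.
\]
For each $i$, at least $2^k-W2^{k/4}\ge2^{k-1}$ values of $x$ lie in $Q_i$ and
in no other set.  For these values, $g_0(y)=1$ and $y_i=0$ imply $g(x,y)=1$ and
$f(x,y)=0$.  Hence $\Pr[f\ne g]\ge\theta W/8\ge\theta/4$, proving the claim.

If a monotone DNF has at most $2^{W/4}$ terms, deleting those wider than $W/2$
changes it with probability at most $2^{-W/4}\le\theta/8$.  Its error is
therefore at least $\theta/8=W^4\varepsilon/8$, which exceeds $n^3\varepsilon$
for large $k$.
\end{proof}

We have not determined the largest possible separation at constant error.  If a
monotone function is $\varepsilon$-close to a DNF of width $w$, then Friedgut's
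junta theorem \cite{Friedgut1998} yields a monotone DNF of width
$2^{O(w/\delta)}$ and error at most $\varepsilon+\delta$.
Theorem~\ref{thm:main} shows that width $w^{\Omega(\log w/\log\log w)}$ can be
necessary.  Likewise, the depth that polynomial-size monotone circuits need in
order to match decision trees of depth $\log n$ lies between
$(\log\log n)^{1/4}$ and $2\log n$.

\section*{AI methodology statement}
This paper, including its proofs, was produced by an AI system.  The proofs have
not been formally verified or refereed.

\appendix

\section{Patterns and profiles}
\label{app:addresses}

We prove the two parts of Lemma~\ref{lem:addresses} in turn.

Let $\pi'$ be $\pi_{1/q}$ conditioned on having size at most $2J/q$.  By the
Chernoff bound, the total variation distance between the two laws is at most
$e^{-J/(3q)}\le1/(2J)$.  Choose the sets $G(a)$ independently from $\pi'$.
Below each raised block $b$ there are $\binom{k_+}{2J}\ge J^{2J}$ marked blocks.
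For a fixed $b$ and a fixed $A\subseteq[J]$, Hoeffding's inequality shows that
the fraction of these blocks with $G(a)=A$ differs from $\pi'(A)$ by more than
$4^{-J}$ with probability at most $2\exp(-2J^{2J}16^{-J})$.  There are at most
$2^{\ell+J}$ pairs $(b,A)$, and
\[
       2^{\ell+J}\cdot2\exp\bigl(-2J^{2J}16^{-J}\bigr)<1.
\]
Some choice of $G$ therefore avoids all of these deviations.  For that choice
and every $b$, the law of $G(a)$ is within $2^J4^{-J}\le1/(2J)$ of $\pi'$.  This
proves (i).

A uniform block is marked with probability $p=\binom{\ell}{k_-}2^{-\ell}$, and
it is raised with the same probability.  Since $k_\pm=(\ell\pm\sqrt\ell)/2$,
Stirling's formula gives $p=\Theta(\ell^{-1/2})$, and so $Mp\ge\ell$.  By
Chebyshev's inequality, with probability at least $1/2$ the numbers of marked
and raised blocks both lie in $[Mp/2,3Mp/2]$.  There are at most $(M+1)^3$
profiles.  Hence some profile $(\lambda,z,z')$ with $z$ and $z'$ in this
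interval has probability at least $1/(2(M+1)^3)$.  In particular,
$z\ge\ell/2=2J^2$.  The multinomial formula gives
\[
  \frac{\Pr[x\in\cV]}{\Pr[x\in\cU]}
  =\frac{z(z-1)\cdots(z-r+1)}{(z'+1)\cdots(z'+r)}\ge4^{-r}.
\]
Since $M+1\le17J^4$ and $2\cdot17^3\cdot4^r\le J$, both sets have measure at
least $J^{-13}$.  This proves (ii).

\end{document}
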